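# A short proof of local well-posedness for the Cahn–Hilliard–Canham–Helfrich system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garcke and Wilke proved that the Cahn–Hilliard–Canham–Helfrich system for a two-phase membrane has a unique local strong solution in time-weighted $L_p$–$L_q$ spaces. We give a short proof of their theorem for the full range of exponents and initial data. It uses no local coordinates, no intermediate Besov spaces and no existence theorem for nonlinear equations. Apart from standard linear facts, it consists of the chain rule, one integration by parts and the contraction principle.

## 1. Introduction

### The system

Let $\Sigma\subset\mathbb R^{n+1}$ be a smooth closed embedded hypersurface with unit normal $\nu$ and Weingarten map $L_\Sigma=-\nabla_\Sigma\nu$. Let $r>0$ be the radius of a tubular neighbourhood of $\Sigma$. The membrane is the graph $\{x+\rho(t,x)\nu(x):x\in\Sigma\}$ with $|\rho|<r$, and $v(t,x)$ is a concentration on it. Pulled back to $\Sigma$, the normal and the surface gradient of the membrane are given by

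$$
\begin{gathered}
M=(I-\rho L_\Sigma)^{-1},\qquad \beta=(1+|M\nabla_\Sigma\rho|^2)^{-1/2},\\
\nu_\rho=\beta(\nu-M\nabla_\Sigma\rho),\qquad \nabla_\rho=(I-\nu_\rho\otimes\nu_\rho)M\nabla_\Sigma .
\end{gathered}\tag{1}
$$

Put $\operatorname{div}_\rho=\operatorname{tr}\nabla_\rho$, $\Delta_\rho=\operatorname{div}_\rho\nabla_\rho$, $L=-\nabla_\rho\nu_\rho$ and $H=\operatorname{tr}L$. Let $G$ be the Gaussian curvature. We use only that $G$ is a polynomial in the entries of $L$, such as $\frac12(H^2-|L|^2)$.

The system of Garcke and Wilke [GW, (3.1)–(3.2)] for $z=(v,\rho)$ is

$$
\begin{aligned}
\partial_tv&=\operatorname{div}_\rho\big(m(v)\nabla_\rho\eta\big)+g\,\partial_t\rho,\\
\beta\,\partial_t\rho&=-\Delta_\rho\kappa-\operatorname{div}_\rho\big((HI+L)\nabla_\rho\alpha^G(v)\big)+F,
\end{aligned}\tag{2}
$$

where

$$
\begin{aligned}
\kappa&=\alpha(v)(H-\bar H(v)),\qquad g=v\beta H+\nu\cdot\nabla_\rho v,\\
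\eta&=-\gamma\Delta_\rho v+\Psi'(v)+\tfrac12\alpha'(v)(H-\bar H(v))^2-\kappa\bar H'(v)+G\,(\alpha^G)'(v),\\
F&=-|L|^2\kappa+\tfrac12\kappa(H-\bar H(v))H+\gamma\nabla_\rho v\cdot L\nabla_\rho v+\big(\tfrac\gamma2|\nabla_\rho v|^2+\Psi(v)-\eta v\big)H .
\end{aligned}
$$

As in [GW], $\gamma>0$ is a constant, and we assume

$$
m\in C^2(\mathbb R),\qquad \alpha,\alpha^G,\bar H,\Psi\in C^4(\mathbb R),\qquad m>0,\quad\alpha>0,\tag{3}
$$

$$
p,q\in(1,\infty),\qquad \mu\in(1/p,1],\qquad 2+\frac4p+\frac nq<4\mu .\tag{4}
$$

The further condition $4/p+n/q<2$ listed in [GW] follows from (4).

Let $L_{p,\mu}(0,T;X)$ be the space with norm $\|t^{1-\mu}u\|_{L_p(0,T;X)}$, and let $H^1_{p,\mu}$ consist of those $u$ with $u,\partial_tu\in L_{p,\mu}$. For scalar functions and pairs alike, write

$$
\begin{gathered}
\mathbb E_T=H^1_{p,\mu}(0,T;L_q(\Sigma))\cap L_{p,\mu}(0,T;H^4_q(\Sigma)),\qquad \mathbb F_T=L_{p,\mu}(0,T;L_q(\Sigma)),\\
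B=B^{4\mu-4/p}_{qp}(\Sigma)=(L_q(\Sigma),H^4_q(\Sigma))_{\mu-1/p,\,p}.
\end{gathered}
$$

A *solution on $[0,T]$* is a pair $z=(v,\rho)\in\mathbb E_T\cap C([0,T];B)$ with $|\rho|<r$ on $[0,T]\times\Sigma$ that satisfies (2) almost everywhere.

**Theorem.** *Assume (3) and (4). Let $v_*\in B$ and $z_*=(v_*,0)$. There are $T,\varepsilon>0$ such that, for every $z_0\in B$ with $\|z_0-z_*\|_B<\varepsilon$, system (2) has exactly one solution on $[0,T]$ with $z(0)=z_0$. The map $z_0\mapsto z$ is Lipschitz from this ball to $\mathbb E_T$.*

The case $z_0=(v_*,\rho_0)$ is the main result of Garcke and Wilke [GW, Theorem 5.2].

### Previous work

The only earlier proof I know of is that of [GW]. Its main difficulty is that (2) is quadratic in third derivatives, whereas the trace space $B$ need only embed in $C^2$. That proof has four steps.

1. The equations are expanded term by term in local coordinates and sorted into quasilinear, quadratic and lower-order parts.
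2. Maximal regularity is deduced from the triangular form of the quasilinear part.
3. The quadratic part is estimated in an intermediate space $B^{4\theta}_{qp}\hookrightarrow H^3_{2q}$, with $\theta$ chosen to satisfy a system of exponent inequalities.
4. The abstract existence theorem of LeCrone, Prüss and Wilke [LPW, Theorem 2.1] for quasilinear equations with singular lower-order terms is applied.

There is a shorter route through the abstract theorem of Köhne, Prüss and Wilke [KPW], but it requires the stronger condition $3+4/p+n/q<4\mu$; see [GW, Remark 5.3].

### What is new

The contribution of this paper is the proof. It rests on two observations.

* Every term of order greater than two in (2) comes from differentiating twice a function of $(x,z,\nabla z,\nabla^2z)$. Its form is therefore fixed by the chain rule, and only three coefficients have to be computed. This replaces step 1.
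* The inequality $\|\nabla^3z\|_{L_{2q}}^2\le C\|z\|_{C^2}\|z\|_{H^4_q}$ shows that, on $C^2$-bounded sets, the quadratic terms grow only *linearly* in the $H^4_q$ norm, as the quasilinear terms do. A single estimate (Lemma 4) then covers the whole nonlinearity, and a direct contraction replaces steps 3 and 4.

Condition (4) is used only to obtain $B\hookrightarrow C^2$. Uniqueness in the whole solution class follows from the same estimate, without restarting the flow at a later time.

The individual tools are classical. The inequality above is a case of the Gagliardo–Nirenberg inequality [N]. We prove it by integration by parts as in [H, §12], and its use for composite functions goes back to Moser [M]. For calculus with Cartesian tangential derivatives see, for example, [DMM]. Contraction around a solution of the frozen linear problem is the method of [CL] and [KPW], and Lipschitz dependence on the data is its usual by-product. The triangular form was observed in [GW].

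### Results used without proof

Besides elementary Sobolev calculus and functional analysis, we use two linear facts, valid for every $T\in(0,\infty)$. The proof in [GW] rests on them as well.

**(F1) Embeddings and traces.** *One has $H^4_q(\Sigma)\hookrightarrow B\hookrightarrow C^2(\Sigma)$ and $\mathbb E_T\hookrightarrow C([0,T];B)$. The trace $u\mapsto u(0)$ maps $\mathbb E_T$ onto $B$.*

These are the Sobolev embedding [T, Theorem 4.6.1], which applies because $4\mu-4/p-n/q>2$, and the trace theorem [PS, §3.4, in particular Theorem 3.4.8].

**(F2) Scalar maximal regularity.** *Let $a\in C^2(\Sigma)$ be positive. For every $f\in\mathbb F_T$, the scalar problem $\partial_tu+a\Delta_\Sigma^2u=f$, $u(0)=0$, has exactly one solution $u\in\mathbb E_T$.*

The principal symbol $a(x)|\xi|^4$ is positive for $\xi\neq0$, so this is a special case of [PS, Theorem 6.4.3(ii)], stated on a finite interval.

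## 2. The form of the equation

Let $D=(D_1,\dots,D_{n+1})$ be the Cartesian components of $\nabla_\Sigma$. They are smooth vector fields that span every tangent space of $\Sigma$. We sum over repeated indices, so that $\Delta_\Sigma=D_iD_i$. Let $D^kz$ be the array of all ordered derivatives $D_{i_1}\cdots D_{i_k}z$, and put $Jz=(z,Dz,D^2z)$. We write $\|\cdot\|_q$ for the norm of $L_q(\Sigma)$ and use the norms

$$
\|z\|_{C^2}=\max_\Sigma|Jz|,\qquad \|z\|_{H^4_q}=\sum_{k=0}^4\|D^kz\|_q,
$$

which are equivalent to the usual ones.

**Lemma 1.** *For $u\in H^4_q(\Sigma)$ one has $\|D^3u\|_{2q}^2\le C\|u\|_{C^2}\|u\|_{H^4_q}$.*

*Proof.* Let $\phi$ be a smooth function. Since $q>1$, the tangential field $|D\phi|^{2q-2}D\phi$ is $C^1$, and its divergence is bounded by $C|D\phi|^{2q-2}|D^2\phi|$. Integration by parts and Hölder's inequality give

$$
\|D\phi\|_{2q}^{2q}=-\int_\Sigma\phi\operatorname{div}_\Sigma\big(|D\phi|^{2q-2}D\phi\big)\le C\|\phi\|_\infty\|D\phi\|_{2q}^{2q-2}\|D^2\phi\|_q .
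$$

Hence $\|D\phi\|_{2q}^2\le C\|\phi\|_\infty\|D^2\phi\|_q$. For smooth $u$, apply this to each entry of $D^2u$. The general case follows by density and Fatou's lemma, because $H^4_q\hookrightarrow C^2$. ∎

A *$C^s$ jet function* is an expression $c(x,Jz(x))$, possibly matrix-valued, where $c(x,\xi)$ is of class $C^s$. Here $x\in\Sigma$, and $\xi$ ranges over all arrays whose $\rho$-entry lies in $(-r,r)$. The entries of $\xi$ are treated as independent variables.

**Lemma 2.** *System (2) can be written as*

$$
\partial_tz+Az=R(z),\qquad R(z)=\big(\Lambda(x,Jz)-\Lambda(x,Jz_*)\big)D^4z+P(x,Jz,D^3z).\tag{5}
$$

*Here $\Lambda$ is a $C^1$ jet function, $P$ is a polynomial of degree at most two in $D^3z$ whose coefficients are $C^1$ jet functions, and*

$$
A=\begin{pmatrix}\gamma m(v_*)\Delta_\Sigma^2&A_{12}\\0&\alpha(v_*)\Delta_\Sigma^2\end{pmatrix}
$$

*with a bounded linear operator $A_{12}:H^4_q\to L_q$.*

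*Proof.* Since $\nu\cdot D=0$, we have $\nabla_\rho=QD$ with

$$
Q=(I-\nu_\rho\otimes\nu_\rho)M+\nu\otimes\nu .
$$

By (1), the quantities $Q$, $\nu_\rho$ and $\beta^{\pm1}$ are smooth functions of $(x,\rho,D\rho)$. At $(\rho,D\rho)=0$ they satisfy $Q=I$, $\partial\nu_\rho/\partial(D\rho)=-I$ and $\beta=1$. By the chain rule,

$$
L,\qquad H=-Q_{ik}D_k(\nu_\rho)_i,\qquad \Delta_\rho v=Q_{ik}D_k(Q_{il}D_lv)
$$

are smooth jet functions, and only the last one involves $D^2v$. Thus $\kappa$, $\eta$, $g$, $F$ and $\alpha^G(v)$ are $C^3$ jet functions by (3), and at $Jz=Jz_*$ we have

$$
\frac{\partial\eta}{\partial(D_kD_lv)}=-\gamma\delta_{kl},\qquad
\frac{\partial\kappa}{\partial(D_kD_lv)}=0,\qquad
\frac{\partial\kappa}{\partial(D_kD_l\rho)}=\alpha(v_*)\delta_{kl}.\tag{6}
$$

Divide the second equation of (2) by $\beta$ and insert it into the first. Each right-hand side becomes a $C^3$ jet function plus a sum of terms $a\operatorname{div}_\rho(b\nabla_\rho c)$. In these terms $a$ and $b$ are $C^2$ jet functions and $c\in\{\eta,\kappa,\alpha^G(v)\}$.

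For any $C^s$ jet function $c$ with $s\ge1$, the chain rule gives

$$
D_jc=\frac{\partial c}{\partial(D_kD_lz)}\cdot D_jD_kD_lz+(\text{a }C^{s-1}\text{ jet function}),
$$

which is affine in $D^3z$. Using this twice, together with the product rule, we obtain

$$
a\operatorname{div}_\rho(b\nabla_\rho c)=a\,(Q^{\mathsf T}bQ)_{ij}\,\frac{\partial c}{\partial(D_kD_lz)}\cdot D_iD_jD_kD_lz+\tilde P,\tag{7}
$$

where $\tilde P$ has the form required of $P$. These rules are valid for $z\in H^4_q$ with $|\rho|<r$, since $Jz$ is then continuous and, by Lemma 1, lies in $H^1_{2q}\cap H^2_q$.

Summing the terms (7) gives $\partial_tz=\Lambda(x,Jz)D^4z+P$. This is (5) with $A=-\Lambda(x,Jz_*)D^4$, an operator with continuous coefficients. To identify $A$, insert $Q=I$, $\beta=1$ and (6) into (7). The term with $c=\alpha^G(v)$ contributes nothing, since this $c$ does not involve $D^2z$. So the second row of $Az$ is $\alpha(v_*)\Delta_\Sigma^2\rho$. In the first row, $D^4v$ therefore comes only from $c=\eta$, which gives $\gamma m(v_*)\Delta_\Sigma^2v$. ∎

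## 3. Two estimates

From now on $0<T\le1$. Constants may depend on $z_*$, but never on $T$. We equip $\mathbb E_T$ with the norm

$$
\|z\|_T=\|\partial_tz\|_{\mathbb F_T}+\|z\|_{L_{p,\mu}(0,T;H^4_q)}+\max_{0\le t\le T}\|z(t)\|_{C^2}.
$$

By (F1), for each $T$ it is equivalent to the usual norm and hence complete.

**Lemma 3.** *For $z_0\in B$ and $f\in\mathbb F_T$, the problem $\partial_tz+Az=f$, $z(0)=z_0$, has exactly one solution $z=S(z_0,f)\in\mathbb E_T$. There is a constant $K$, independent of $T$, such that*

$$
\|S(z_0,f)\|_T\le K\big(\|z_0\|_B+\|f\|_{\mathbb F_T}\big).
$$

*Proof.* For unique solvability we may assume $z_0=0$, after subtracting an element of $\mathbb E_T$ with trace $z_0$. Then (F2) determines $\rho$ from the second row. Since $A_{12}\rho\in\mathbb F_T$, it next determines $v$ from the first row.

Thus $z\mapsto(z(0),\partial_tz+Az)$ is a bounded bijection $\mathbb E_T\to B\times\mathbb F_T$, and so has a bounded inverse. Let $K$ be the norm of this inverse for $T=1$. For $T<1$, extend $f$ by zero, solve on $[0,1]$ and restrict to $[0,T]$. ∎

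The quantity that will be small in the contraction argument is

$$
[z]_T=\big\|\,1+\|z(\cdot)\|_{H^4_q}\big\|_{L_{p,\mu}(0,T)}+\max_{0\le t\le T}\|z(t)-z_*\|_{C^2}.
$$

For $z,w\in\mathbb E_T$ we have $[z]_T\le[w]_T+\|z-w\|_T$. By dominated convergence and (F1),

$$
\tau\mapsto[z]_\tau\ \text{ is continuous and nondecreasing,}\qquad\lim_{\tau\downarrow0}\,[z]_\tau=\|z(0)-z_*\|_{C^2}.\tag{8}
$$

**Lemma 4.** *There is a constant $C_0$, independent of $T$ and $\delta$, such that all $z,w\in\mathbb E_T$ with $[z]_T,[w]_T\le\delta\le\delta_0:=\min\{1,r/2\}$ satisfy*

$$
\|R(z)\|_{\mathbb F_T}\le C_0[z]_T,\qquad\|R(z)-R(w)\|_{\mathbb F_T}\le C_0\sqrt\delta\,\|z-w\|_T .
$$

*Proof.* The points $(x,Jz)$ and $(x,Jw)$ stay in the compact set $\{(x,\xi):|\xi-Jz_*(x)|\le\delta_0\}$. On this set $\Lambda$ and the coefficients of $P$ are bounded and uniformly Lipschitz in $\xi$. Put $u=z-w$ and $Y=1+|D^3z|+|D^3w|$. Then (5) gives the pointwise bounds

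$$
|R(z)|\le C\big(|D^4z|+Y^2\big),\tag{9}
$$

$$
|R(z)-R(w)|\le C\Big(\delta|D^4u|+\big(|D^4w|+Y^2\big)|Ju|+Y|D^3u|\Big).\tag{10}
$$

The $C^2$ norms of $z(t)$ and $w(t)$ are at most $\|z_*\|_{C^2}+1$. Applying Lemma 1 at almost every time, we get

$$
\|Y^2\|_{\mathbb F_T}\le C\big([z]_T+[w]_T\big),\qquad\big\||D^3u|^2\big\|_{\mathbb F_T}\le C\|u\|_T^2 .
$$

With $w=z$, the first claim now follows from (9). In (10), the first two terms have $\mathbb F_T$ norm at most $C\delta\|u\|_T$. For the third, the Cauchy–Schwarz inequality in space and in time gives

$$
\big\|Y|D^3u|\big\|_{\mathbb F_T}\le\|Y^2\|_{\mathbb F_T}^{1/2}\,\big\||D^3u|^2\big\|_{\mathbb F_T}^{1/2}\le C\sqrt\delta\,\|u\|_T .
$$

Since $\delta\le\sqrt\delta$, the second claim follows. ∎

## 4. Proof of the theorem

Fix $\delta\in(0,\delta_0]$ with $KC_0\sqrt\delta\le\frac12$. Let $\bar z=S(z_*,0)$ on $[0,1]$. By (8), $[\bar z]_T\to0$ as $T\downarrow0$. We can therefore fix $T\in(0,1]$ and $\varepsilon>0$ with

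$$
[\bar z]_T<\frac\delta2,\qquad K\big(\varepsilon+C_0[\bar z]_T\big)\le\frac\delta4 .
$$

**Existence.** Let $\|z_0-z_*\|_B<\varepsilon$. Every $z$ in the closed ball

$$
\mathcal B=\{z\in\mathbb E_T:\|z-\bar z\|_T\le\delta/2\}
$$

satisfies $[z]_T<\delta$. By Lemmas 3 and 4, the map $\Phi(z)=S(z_0,R(z))$ is defined on $\mathcal B$ and has Lipschitz constant at most $\frac12$. It moves the centre of $\mathcal B$ by

$$
\|\Phi(\bar z)-\bar z\|_T=\|S(z_0-z_*,R(\bar z))\|_T\le K\big(\varepsilon+C_0[\bar z]_T\big)\le\frac\delta4 .
$$

Hence $\Phi$ maps $\mathcal B$ into itself and has a fixed point $z=(v,\rho)$. Since $[z]_T<\delta$, we have $|\rho|<\delta<r$ on $[0,T]\times\Sigma$. Also $z\in C([0,T];B)$ by (F1). By Lemma 2, $z$ is a solution with $z(0)=z_0$.

**Lipschitz dependence.** Let $z$ and $w$ be any two solutions on $[0,\tau]$, where $\tau\le T$, with $[z]_\tau,[w]_\tau\le\delta$. Then $z-w=S\big(z(0)-w(0),R(z)-R(w)\big)$. Lemmas 3 and 4 give $\|z-w\|_\tau\le K\|z(0)-w(0)\|_B+\frac12\|z-w\|_\tau$, that is,

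$$
\|z-w\|_\tau\le2K\|z(0)-w(0)\|_B.\tag{11}
$$

In particular, this holds with $\tau=T$ for the solutions just constructed.

**Uniqueness.** Let $z$ be the solution constructed above, and let $w$ be any solution on $[0,T]$ with $w(0)=z_0$. By (8),

$$
\lim_{\tau\downarrow0}\,[w]_\tau=\|z_0-z_*\|_{C^2}\le[z]_T<\delta .
$$

Suppose that $[w]_T>\delta$. By continuity, $[w]_\tau=\delta$ for some $\tau\in(0,T)$. Then (11) gives $w=z$ on $[0,\tau]$, so $\delta=[w]_\tau=[z]_\tau<\delta$, a contradiction. Hence $[w]_T\le\delta$, and (11) gives $w=z$ on $[0,T]$. ∎
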